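\documentclass[aps,prl,amsmath,amssymb,twocolumn,letterpaper]{revtex4}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\boldsymbol{\kappa}}

\begin{document}

\title{Space-time Foam that Diffraction Cannot Hide: Quasar Fringes Bound the Noise of Laboratory Interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wen showed, to first order and for a static scalar medium, that diffraction hides Planck-scale space-time foam from astronomers. Later work concluded that the pixellon model, a target of current laboratory searches, also leaves images intact. We treat time-dependent Gaussian metric fluctuations on scales longer than the optical wavelength. Within paraxial wave optics, we obtain the fringe visibility of a distant source to all orders in the accumulated phase, with an explicit error bound. It contains no suppression factor. We then prove that, for isotropic foam with subluminal phase speed and no conformal part, the noise of a Michelson interferometer is bounded by the quantity that decoheres starlight. Published fringes of the quasar 3C~273 then limit the pixellon amplitude to $\alpha<4\times10^{-3}$, for wave-number cut-offs between $0.5$ and $100\,{\rm m}^{-1}$. The previous astronomical limit was $3\times10^{50}$, and the best laboratory limit is about $0.1$.
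\end{abstract}

\maketitle

If distances fluctuate like a random walk, $\delta L^2\sim l_{\rm P}L$, then light of wavelength $\lambda$ might lose its coherence over a cosmological distance $L$~\cite{LH,NCvD,CNvD}. Chen and Wen~\cite{CW}, later joined by Ma~\cite{CWM}, observed that this argument follows single rays. For a static refractive index correlated over one Planck length $l_{\rm P}$, their first-order wave calculation gives
\begin{equation}
\label{cw}
\Delta\phi\lesssim \sqrt{l_{\rm P}L/\lambda^2}\;(l_{\rm P}/\lambda)\,,
\end{equation}
which is unobservable. They expected diffraction to be important for other models as well.

Attention has since moved to fluctuations with macroscopic correlations~\cite{VZ}, in particular the pixellon model~\cite{Zurek,Li}. Its amplitude $\alpha$ is expected to be of order unity. LIGO and the Holometer give $\alpha\lesssim0.1$ and $\alpha\lesssim0.6$ in the absence of an infrared cut-off, and the GQuEST experiment is designed to test it~\cite{Li,GQ}. Lee, Zurek and Chen~\cite{LZC} found, at first order, that diffraction changes little in this model. They also concluded that astronomical images require only $\alpha\lesssim3\times10^{50}$. That conclusion has been adopted in both the experimental~\cite{GQ} and the astronomical~\cite{KNW} literature. Kwon and Hogan~\cite{KH} had earlier argued, qualitatively, that macroscopic coherence is what a model needs in order to escape imaging constraints.

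In this paper, we extend the calculation behind Eq.~\eqref{cw} to time-dependent tensor fluctuations and to all orders, in the complementary regime where the foam is smooth on the scale $\lambda$. There the factor $l_{\rm P}/\lambda$ is replaced by unity (Theorem~1). We then show that, for a broad class of foams, the modes seen in a laboratory necessarily decohere starlight (Theorem~2). The pixellon belongs to this class. We locate the step at which Ref.~\cite{LZC} loses the effect, and we strengthen its limit by about 53 orders of magnitude.

{\it Model of the Foam.} We set $c=1$ and write the metric as $\eta_{\mu\nu}+h_{\mu\nu}$. Here $h_{\mu\nu}$ is a zero-mean Gaussian field, stationary, homogeneous and isotropic in the rest frame of the observer. We use the gauge $h_{0\mu}=0$, in which free mirrors stay at fixed coordinates. Light traveling along the unit vector $\mathbf{n}$ sees the refractive index $1+\epsilon_{\mathbf n}$, with
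\begin{equation}
\epsilon_{\mathbf n}=\tfrac12 h_{ij}n^in^j\,.
\end{equation}
The model of Ref.~\cite{CW} corresponds to a static $h_{ij}=2\epsilon\,\delta_{ij}$.

Let the light travel along $z$, and let $\bx$ be the transverse position. On a wave front $t-z={\rm const}$ we write $\epsilon_{\hat{\mathbf z}}=\epsilon(z,\bx)=\int_\bq\hat\epsilon(z,\bq)e^{i\bq\cdot\bx}$, where $\int_\bq\equiv\int d^2q/(2\pi)^2$. Its correlation function is
\begin{equation}
\langle\epsilon(z+\zeta,\bx)\,\epsilon(z,\mathbf 0)\rangle=\int_\bq C(\zeta,\bq)\,e^{i\bq\cdot\bx}\,.
\end{equation}
By isotropy, $C$ is real, even in $\zeta$, and depends on $\bq$ only through $q=|\bq|$. We assume that $\langle\epsilon^2\rangle$ is finite, that $C$ is integrable in $\zeta$ for $q>0$, and that $C=0$ for $q>\Lambda$. We define
\begin{equation}
S(\bq)=\int_{-\infty}^{\infty}C(\zeta,\bq)\,d\zeta\ \ge0\,,\qquad d\sigma=S(\bq)\frac{d^2q}{(2\pi)^2}\,.
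\end{equation}
A set of modes contributes $L\int d\sigma$ to the length variance of a long ray. The random-walk law therefore corresponds to $\sigma\sim l_{\rm P}$.

{\it The Wave Equation.} As in Ref.~\cite{CW}, we neglect polarization. We insert $u\,e^{ik(z-t)}$, with $k=2\pi/\lambda$, into the scalar wave equation and keep the leading term in $h$. This gives the paraxial equation
\begin{equation}
\label{par}
i\partial_z u=\left[\frac{\bp^2}{2k}-k\,\epsilon(z,\bx)\right]u\,,\qquad \bp=-i\nabla_\bx\,.
\end{equation}
The omitted terms are smaller by the beam angle, or by the ratio of the foam's frequency or wave number to $k$. Equation~\eqref{par} includes diffraction and multiple scattering, and we take it as our description of the light.

Let $U_{zs}$ be its unitary propagator from $s$ to $z$. The source, coherent or not, is described by a density operator $\varrho_0$ of unit trace, and $\varrho_z=U_{z0}\varrho_0U_{z0}^\dagger$. The emitted beam has rms angle $\theta_0=(\tr\varrho_0\bp^2)^{1/2}/k$. We introduce the unitary operators
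\begin{equation}
W(\br,\bk)=e^{i(\br\cdot\bp-\bk\cdot\bx)}\,.
\end{equation}
For a baseline $\boldsymbol\rho$ at distance $L$, we fix $\br_z=\boldsymbol\rho z/L$ and $\bk=k\boldsymbol\rho/L$, and define
\begin{equation}
V(z)=\langle\tr\varrho_zW(\br_z,\bk)\rangle\,.
\end{equation}
For a pure state, this is the average of
\[
\int u^*(\bx-\br_z/2)\,u(\bx+\br_z/2)\,e^{-i\bk\cdot\bx}\,d^2x\,.
\]
Thus $V(L)$ is the fringe visibility, averaged across the beam after removal of the geometric delay. The initial value $V_0=V(0)$ is the van Cittert--Zernike visibility of the source. Note that $|V|\le1$.

{\it Summing Over All Orders.} For orientation, suppose that light followed two straight rays from the source to the ends of the baseline. For a short correlation length, their phase difference would have variance $2E$, where
\begin{equation}
\label{Edef}
E=\int_0^L\!\gamma(\br_z)\,dz\,,\quad \gamma(\br)=k^2\!\int\! d\sigma\,(1-\cos\bq\cdot\br)\,.
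\end{equation}
The visibility would then be $V_0e^{-E}$. Tatarskii~\cite{Tat} obtained the same law from Eq.~\eqref{par} for a medium that is $\delta$-correlated in $z$. The foams of interest have long memory and large accumulated phases, so we need to control the error of that idealization.

Let $m(q)=\min(1,q\rho/2)$. For $j=0,1$, define
\begin{eqnarray}
\Gamma_j&=&k^2\int_\bq q^j\int_0^L|C(\zeta,\bq)|\,d\zeta\,,\\
N_j&=&k^2\int_\bq m(q)\,q^j\int_0^\infty\!\min(\zeta,L)\,|C(\zeta,\bq)|\,d\zeta\,,\quad
\end{eqnarray}
and put
\begin{eqnarray}
\vartheta&=&\theta_0+\rho/L+(\Lambda+4\Gamma_1L)/k\,,\\
L_*&=&\int_0^Ldz\,\exp\Big[-\int_z^L\gamma(\br_s)\,ds\Big]\le L\,.
\end{eqnarray}

{\it Theorem 1.} For every source and every strength of the foam,
\begin{equation}
\label{thm1}
\big|V(L)-V_0e^{-E}\big|\le 4N_0+L_*\big(32\,\Gamma_0N_0+4N_1\vartheta\big)\,.
\end{equation}

Here $N_0$ is roughly the chance of scattering within one correlation length, and $\vartheta$ bounds the angles involved. Neither $E$ nor $\Gamma_0L$ has to be small.

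{\it Proof.} We integrate by parts twice over the Gaussian field, an idea used for open quantum systems in Ref.~\cite{NR}. The $n$th term of the averaged Dyson series for $V$ is at most $(2kL)^n(n-1)!!\,\langle\epsilon^2\rangle^{n/2}/n!$. The series therefore converges absolutely, as it does with insertions of $\hat\epsilon$ or $\bp^2$, and this justifies the exchanges of order below.

Free evolution shifts $\br$ at the rate $\bk/k$, and
\begin{equation}
\label{comm}
-ik\,[e^{i\bq\cdot\bx},W(\br,\bk)]=-2k\sin\frac{\bq\cdot\br}{2}\;W(\br,\bk-\bq)\,.
\end{equation}
Hence
\begin{equation}
V'=-2k\int_\bq\sin\frac{\bq\cdot\br_z}{2}\,\big\langle\hat\epsilon(z,\bq)\,\tr\varrho_zW(\br_z,\bk-\bq)\big\rangle\,.
\end{equation}
For a nonrandom operator $O$, Gaussian integration by parts (the Furutsu--Novikov formula~\cite{FN}) gives
\begin{eqnarray}
\label{nov}
&&\langle\hat\epsilon(z,\bq)\,\tr\varrho_zO\rangle=-ik\int_0^zds\,C(z-s,\bq)\nonumber\\
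&&\qquad\quad\times\big\langle\tr\varrho_s[e^{-i\bq\cdot\bx},U_{zs}^\dagger OU_{zs}]\big\rangle\,.
\end{eqnarray}
A commutator of two unitary operators has norm at most 2, so $|V'|\le4\Gamma_0$.

We also need to bound $P^2=\langle\tr\varrho_z\bp^2\rangle$. Its derivative is $-ik\int_\bq\langle\hat\epsilon\,\tr\varrho_zO\rangle$, with
\begin{eqnarray}
O=[e^{i\bq\cdot\bx},\bp^2]&=&-e^{i\bq\cdot\bx}(2\bp\cdot\bq+q^2)\nonumber\\
&=&-(2\bp\cdot\bq-q^2)e^{i\bq\cdot\bx}\,.
\end{eqnarray}
The trace in Eq.~\eqref{nov} equals $\tr\varrho_z(YO-OY)$, where $Y=U_{zs}e^{-i\bq\cdot\bx}U_{zs}^\dagger$ is unitary. We use the first form of $O$ in $YO$ and the second in $OY$. By the Cauchy--Schwarz inequality, each term averages to at most $2qP+q^2$ in modulus. So $(P^2)'\le2\Gamma_1(2P+\Lambda)$, which gives $P'\le4\Gamma_1$ whenever $P\ge\Lambda/2$. Therefore
\begin{equation}
\label{Pbound}
P\le k\theta_0+\Lambda/2+4\Gamma_1L\,.
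\end{equation}

Now take $O=W(\br_z,\bk-\bq)$ in Eq.~\eqref{nov}. Write $\zeta=z-s$ and $\tilde\br_y=\br_y+\bq(z-y)/k$. Differentiating $U_{ys}^\dagger W(\tilde\br_y,\bk-\bq)U_{ys}$ with respect to $y$ and integrating, we find
\begin{eqnarray}
\label{duh}
U_{zs}^\dagger OU_{zs}&=&W(\tilde\br_s,\bk-\bq)-2k\int_s^z\!dy\int_{\bq'}\hat\epsilon(y,\bq')\nonumber\\
&&\hspace{-2em}\times\sin\frac{\bq'\cdot\tilde\br_y}{2}\;U_{ys}^\dagger W(\tilde\br_y,\bk-\bq-\bq')U_{ys}\,.\qquad
\end{eqnarray}
We call the contributions of these two terms to $V'$ the main term $M$ and the remainder $R$.

In $R$, the factor $\hat\epsilon(y,\bq')$ multiplies
\[
-ik\,\tr\varrho_s[e^{-i\bq\cdot\bx},U_{ys}^\dagger WU_{ys}]\,.
\]
This depends on $\epsilon(s',\cdot)$ through $\varrho_s$ for $s'<s$, and through $U_{ys}$ for $s<s'<y$. In either case, a second integration by parts inserts one more commutator with $-ike^{-i\bq'\cdot\bx}$. The average of the product is thus at most $(2k)^2\int_0^L|C(\zeta',\bq')|\,d\zeta'$. The two explicit vertices supply $(2k)^2m(q)$, and the $y$ integral supplies $\zeta$. Hence
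\begin{equation}
|R|\le16\,\Gamma_0N_0\,.
\end{equation}

By Eq.~\eqref{comm}, the main term is
\begin{eqnarray}
M&=&-4k^2\int_\bq\int_0^z\!d\zeta\,C(\zeta,\bq)\,\sin\frac{\bq\cdot\br_z}{2}\sin\frac{\bq\cdot\tilde\br_s}{2}\nonumber\\
&&\qquad\times\langle\tr\varrho_sW(\tilde\br_s,\bk)\rangle\,.
\end{eqnarray}
The first sine is bounded by $m(q)$. We make four replacements in turn.

(i) Replace $\langle\tr\varrho_sW(\tilde\br_s,\bk)\rangle$ by $V(s)$. We have $W(\br+\mathbf d,\bk)=e^{i\mathbf d\cdot\bp/2}W(\br,\bk)e^{i\mathbf d\cdot\bp/2}$, so the two differ by at most $|\mathbf d|P$, with $\mathbf d=\bq\zeta/k$. This changes $M$ by at most $4N_1\max P/k$.

(ii) Replace $V(s)$ by $V(z)$. Since $|V'|\le4\Gamma_0$, this costs at most $16\,\Gamma_0N_0$.

(iii) Replace $\tilde\br_s$ by $\br_z$ in the second sine. Since $\tilde\br_s-\br_z=(\bq-\bk)\zeta/k$, this costs at most $2N_1(\Lambda/k+\rho/L)$.

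(iv) Extend the $\zeta$ integral to infinity. This costs at most $T(z)=4k^2\int_\bq m\int_z^\infty|C|\,d\zeta$, and $\int_0^LT\,dz=4N_0$.

What remains is $-\gamma(\br_z)V(z)$. Using Eq.~\eqref{Pbound}, we arrive at
\begin{equation}
|V'+\gamma(\br_z)V|\le32\,\Gamma_0N_0+4N_1\vartheta+T(z)\,.
\end{equation}
Because $\gamma\ge0$, integration gives Eq.~\eqref{thm1}. $\square$

This result complements Eq.~\eqref{cw}. In the model of Ref.~\cite{CW}, $S(\bq)$ is flat up to $1/l_{\rm P}$, so only a fraction $\sim(kl_{\rm P})^2$ of $\sigma$ lies below the diffraction cut-off $q\sim k$. There $\vartheta\gg1$, and Theorem~1 says nothing. When the right side of Eq.~\eqref{thm1} is small, every mode counts with its full ray-optics weight. Averaging Eq.~\eqref{Edef} over the direction of $\bq$ and over $z$ gives
\begin{equation}
\label{EG}
E=k^2L\int G(q\rho)\,d\sigma\,,\quad G(y)=1-\frac1y\int_0^yJ_0(y')\,dy'\,.
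\end{equation}
We have $G\ge0$. Also $G(y)>1/2$ for $y\ge3$, because $\int_0^yJ_0<1.471$ for all $y\ge0$.

{\it Modes Seen in the Laboratory.} Consider a mode of $h_{ij}$ with frequency $\Omega$, three-dimensional wave vector $\mathbf K$, and phase speed $v=\Omega/K$. Let $\mathbf n$ have polar cosine $\mu$ and azimuth $\varphi$ about $\mathbf K$. The six components of the mode can be arranged as
\begin{equation}
\label{hel}
\epsilon_{\mathbf n}=b\,(\mu^2-v^2)+\sum_{j=-2}^{2}a_j\,f_j(\mu)\,e^{ij\varphi}\,,
\end{equation}
where $f_0=1$, $f_{\pm1}=\mu\sqrt{1-\mu^2}$ and $f_{\pm2}=1-\mu^2$. The $b$ term is the conformal perturbation $h_{\mu\nu}\propto\eta_{\mu\nu}$. Indeed, in our gauge that perturbation becomes $h_{ij}\propto\delta_{ij}-K_iK_j/\Omega^2$. By isotropy, the direction of $\mathbf K$ is uniformly distributed and the five $a_j$ are uncorrelated. Let $d\mathcal P_j(\Omega,K)$ be the spectral measure of $a_j$, summed over directions.

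Along a ray, the mode varies as $e^{iK(\mu-v)z}$. The measure $\sigma$ is the power spectrum of $\epsilon$ at zero frequency along the ray. We therefore average $2\pi f_j^2\,\delta[K(\mu-v)]$ over $\mu\in[-1,1]$, and find, for $|v|<1$,
\begin{equation}
\label{sig}
d\sigma_j=\frac{\pi}{K}f_j(v)^2\,d\mathcal P_j\,,\qquad q=|\Omega|\frac{\sqrt{1-v^2}}{|v|}\,.
\end{equation}
The conformal term drops out. Modes with $|v|>1$ never satisfy $\mu=v$, and those with $|v|=1$ do so only at $q=0$, where $G=0$. These are the known blind spots of integration along light rays~\cite{LOSU}. We now show that all other modes are visible, with quantitative control of their laboratory signal.

Let a Michelson interferometer have free mirrors and perpendicular arms of length $\ell$. Let $\delta\ell$ be half the difference of the two round-trip times, to first order in $h$. Write $\sigma_{\rm S}=\sigma_0$, $\sigma_{\rm V}=\sigma_1+\sigma_{-1}$ and $\sigma_{\rm T}=\sigma_2+\sigma_{-2}$.

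{\it Theorem 2.} For any band $B$ of values of $(|\Omega|,K)$ on which $0<|v|<1$ and $b=0$,
\begin{equation}
\label{thm2}
\langle\delta\ell^2\rangle_B\le\ell\int_B\left[3\,d\sigma_{\rm S}+\frac{d\sigma_{\rm V}}{v^2(1-v^2)}+\frac{4\,d\sigma_{\rm T}}{(1-v^2)^2}\right].
\end{equation}
The coefficient 3 cannot be lowered below 2.

{\it Proof.} The point at distance $s$ along an arm is crossed at times $t-2\ell+s$ and $t-s$. Up to a phase common to both arms, one mode therefore delays the round trip by $\epsilon_{\mathbf n}F(\mu)$, where
\begin{equation}
F(\mu)=\int_0^\ell2\cos[\Omega(\ell-s)]\,e^{iK\mu s}\,ds\,.
\end{equation}
Let an overbar denote the average over directions of $\mathbf K$. Extending the $\mu$ integral to the whole line and using Parseval's identity gives
\begin{equation}
\label{pars}
\overline{|F|^2}\le\frac{\pi}{K}\int_0^\ell4\cos^2[\Omega(\ell-s)]\,ds\le\frac{4\pi\ell}{K}\,.
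\end{equation}
The variance of half the difference of two delays is at most the mean of their variances. So helicity $j$ contributes at most
\begin{equation}
\frac{4\pi\ell}{K}\max_\mu f_j^2\;d\mathcal P_j=4\ell\,\frac{\max_\mu f_j^2}{f_j(v)^2}\,d\sigma_j\,.
\end{equation}
Since $\max f_{\pm1}^2=1/4$ and $\max f_{\pm2}^2=1$, this gives the last two terms of Eq.~\eqref{thm2}.

For $j=0$, we expand $F=\sum_nF_nP_n(\mu)$ in Legendre polynomials. Let $\mu_1$ and $\mu_2$ refer to the two arms. By the addition theorem and $P_n(0)\ge-1/2$,
\begin{equation}
\overline{|F(\mu_1)-F(\mu_2)|^2}=2\sum_n\frac{1-P_n(0)}{2n+1}|F_n|^2\le3\,\overline{|F|^2}\,.
\end{equation}
The contribution is thus at most $\frac34(4\pi\ell/K)\,d\mathcal P_0=3\ell\,d\sigma_0$.

Finally, let $\Omega\ell\to0$ and then $K\ell\to\infty$. Equation~\eqref{pars} becomes an asymptotic equality. The cross term between the arms is
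\[
4\int_0^\ell\!\!\int_0^\ell j_0\big(K\sqrt{s^2+s'^2}\big)\,ds\,ds'\,,
\]
which is $O(K^{-2})$, as polar coordinates show. In this limit the contribution tends to $2\ell\,d\sigma_0$. $\square$

{\it The Pixellon Model.} This model has $h_{ij}=2\epsilon\,\delta_{ij}$ and phase speed $v=1/\sqrt3$, so only $a_0$ is present. For two events separated by a distance $D$ and a time $\Delta t$, its correlation function is~\cite{LZC,norm}
\begin{equation}
\langle\epsilon\,\epsilon'\rangle=\frac{\alpha\,l_*}{32\pi^2D}\,\Theta\Big(D-\frac{|\Delta t|}{\sqrt3}\Big)\,,\qquad l_*=\sqrt{8\pi}\,l_{\rm P}\,.
\end{equation}
On a wave front, $|\Delta t|=|\zeta|\le D$, so the step function equals 1. We take the transverse Fourier transform and keep $q\le\Lambda$:
\begin{equation}
\label{pix}
C=\frac{\alpha\,l_*}{16\pi q}\,e^{-q|\zeta|}\,,\qquad d\sigma=\frac{\alpha\,l_*}{16\pi^2}\frac{dq}{q}\,.
\end{equation}
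No infrared cut-off is needed. The GQuEST readout frequency of $17.6\,$MHz~\cite{GQ} corresponds, by Eq.~\eqref{sig}, to $q=0.52\,{\rm m}^{-1}$. A version of the model that predicts that signal must therefore have $\Lambda\gtrsim0.5\,{\rm m}^{-1}$.

Put $g=k^2\alpha l_*/(16\pi^2)$, and let $\gamma_{\rm E}$ be Euler's constant. For $\Lambda\rho\gg1$, Eq.~\eqref{EG} gives
\begin{equation}
\label{Epix}
E=gL\int_0^{\Lambda\rho}\!G(y)\frac{dy}{y}\simeq gL\left[\ln\frac{\Lambda\rho}{2}+\gamma_{\rm E}-1\right].
\end{equation}

To bound the error, we use $\int_0^\infty\min(\zeta,L)e^{-q\zeta}d\zeta\le\min(q^{-2},L/q)$. For $\Lambda\rho\ge2$ and $L\ge\rho$, we obtain
\begin{eqnarray}
\label{mom}
\Gamma_0\le\frac g2(1+\ln\Lambda L)\,,&\quad&N_0\le\frac{g\rho}{4}\Big(2+\ln\frac{2L}{\rho}\Big)\,,\nonumber\\
\Gamma_1\le\frac{g\Lambda}{2}\,,&\quad&N_1\le\frac g2\Big(1+\ln\frac{\Lambda\rho}{2}\Big)\,.\qquad
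\end{eqnarray}
The rate $\gamma(r)=g\int_0^{\Lambda r}[1-J_0(y)]\,dy/y$ increases with $r$. Splitting the integral for $L_*$ at $z=L/2$ gives $L_*\le(1+e^{-1})/\gamma(\rho/2)$. For $\Lambda\rho\ge40$, we have $\gamma(\rho/2)\ge g[\ln(\Lambda\rho/4)+0.56]$, and so $L_*N_1\le1$. Theorem~1 becomes
\begin{eqnarray}
\label{pixerr}
\big|V(L)-V_0e^{-E}\big|&\le&4\Big[\theta_0+\frac\rho L+\frac\Lambda k(1+2gL)\Big]\nonumber\\
&&+\,4N_0(1+8\Gamma_0L)\,.
\end{eqnarray}

Equation~\eqref{Epix} contradicts Ref.~\cite{LZC}, which finds a loss of coherence smaller by roughly $(\rho/L)^2$. Yet Eq.~(13) of that paper implies that two rays at angle $\Delta\theta=\rho/L$ differ in length with variance
\begin{equation}
\label{leg}
\frac{\alpha\,l_*L}{8\pi^2}\sum_{n}\frac{1-P_n(\cos\Delta\theta)}{n+1}\,.
\end{equation}
Every term is non-negative. The sum grows as $\ln(n_{\max}\Delta\theta)$, which agrees with Eq.~\eqref{Epix} for $n_{\max}\sim\Lambda L$.

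Reference~\cite{LZC} instead expands in $\Delta\theta$ and applies zeta-function regularization. The result, $-\alpha l_*L\Delta\theta^2/(384\pi^2)$, is negative, so it cannot be the variance for any choice of cut-off. The procedure treats the terms with $n\gtrsim1/\Delta\theta$ as ultraviolet artifacts. For a baseline of order $100\,$m, however, those terms include the meter-scale modes that produce the laboratory signal.

{\it Limits from Quasar Fringes.} The Keck interferometer observed 3C~273 at $\lambda=2.2\,\mu$m on a projected baseline $\rho=83.5\,$m, and measured a squared visibility of $0.958\pm0.034$~\cite{Kish}. The comoving distance is $L=2.0\times10^{25}\,$m, so $k^2L=1.6\times10^{38}\,{\rm m}^{-1}$. We ignore the redshift of $0.158$, which affects the numbers at about the 10\% level. The relevant pixellon modes oscillate at MHz frequencies, far faster than the fringe tracker, so each exposure samples the ensemble average.

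The measured visibility is normalized to the light that the instrument accepts, and would not count light scattered into a wide halo. We therefore assume only that
\begin{equation}
\label{obs}
|V(L)|\ge1/2\,.
\end{equation}
Whenever the error in Eq.~\eqref{thm1} is below $0.03$, this requires $E<0.76$.

For the pixellon, $gL=84\,\alpha$. Laboratory data already exclude $\alpha>1$, so we take $\alpha\le1$, together with $0.5\le\Lambda/{\rm m}^{-1}\le100$. We also take $\theta_0=10^{-4}$, since only a narrow pencil of the emitted light matters. The first term on the right of Eq.~\eqref{pixerr} is then below $0.025$, and the second is below $10^{-15}$. The integral in Eq.~\eqref{Epix} exceeds $2.6$, so $E>215\,\alpha$. Hence
\begin{equation}
\label{limit}
\alpha<4\times10^{-3}\,.
\end{equation}
The dependence on assumption~\eqref{obs} is logarithmic. If 95\% of the light were hidden in a halo, we would still have $\alpha<2\times10^{-2}$.

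The argument is not tied to the pixellon spectrum. For any foam with an error below $0.03$, Eq.~\eqref{EG} gives
\begin{equation}
\int_{q\rho\ge3}d\sigma<\frac{2\times0.76}{k^2L}<10^{-38}\,{\rm m}\,.
\end{equation}
Suppose that $b=0$ and $|v|\le v_0<1$. By Eq.~\eqref{sig}, the region $q\rho\ge3$ then contains all contributions with frequency above $1.8\,{\rm MHz}\times v_0/\sqrt{1-v_0^2}$. For scalar foam, Theorem~2 bounds the total laboratory noise at those frequencies by
\begin{equation}
\label{lab}
\langle\delta\ell^2\rangle<2\times10^{-3}\,l_{\rm P}\,\ell\,.
\end{equation}
This holds for every arm length and every such spectrum. For $v_0\le0.97$ it covers the whole $8$--$40\,$MHz band of GQuEST. Vector and tensor foams obey the same bound with the weights of Eq.~\eqref{thm2}.

{\it Discussions and Summary.} The suppression in Eq.~\eqref{cw} belongs to foam whose power lies at transverse scales finer than the wavelength. We have shown that it is absent, to all orders in the accumulated phase and within the error~\eqref{thm1}, for foam on longer scales. For subluminal, non-conformal foam, the noise in a laboratory interferometer is bounded by the decoherence rate of starlight. A single published quasar measurement then gives Eqs.~\eqref{limit} and~\eqref{lab}. The former lies 25 times below the LIGO limit, and more than two orders of magnitude below the benchmark $\alpha=1$.

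Our results have three limitations. First, they rest on Eq.~\eqref{par} and on Gaussian statistics. For $\Lambda>100\,{\rm m}^{-1}$ the extra modes only increase $E$, so we expect Eq.~\eqref{limit} to persist, but we have not proved this for all larger cut-offs. Second, conformal modes and modes with $|v|\ge1$, including gravitational waves, do not enter $E$ and are not constrained. Third, we have assumed one homogeneous random metric, shared by starlight and by the laboratory, as in Ref.~\cite{LZC}. Proposals in which the fluctuations are tied to the causal diamond of each apparatus, for instance through an infrared cut-off set by the arm length, fall outside Theorem~2. A laboratory signal above Eq.~\eqref{lab} would thus point to one of these exceptions, or to vector or tensor modes with large weights in Eq.~\eqref{thm2}.

\begin{thebibliography}{99}
\bibitem{norm} The pixellon field of Ref.~\cite{LZC} is $\phi=-2\epsilon$. We normalize $\alpha$ by the first line of its Eq.~(8) and by its Eqs.~(9)--(13), which agree with one another. The prefactor printed in the second line of its Eq.~(8) is four times smaller.
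\end{thebibliography}

\end{document}
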